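# A short proof of nonuniqueness and nowhere regularity for polyconvex gradient flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yan proved that the gradient flow of a smooth strongly polyconvex energy can have infinitely many Lipschitz weak solutions with zero initial-boundary data, prescribed small final data, and nowhere continuous gradient. We give a short self-contained proof, including the construction of the energy. Its only numerical input is a table of eighteen integers that can be checked by hand.

## 1. Introduction

Let $\Omega\subset\mathbb R^2$ be a bounded domain, $T>0$, and $Q=\Omega\times(0,T)$. A function $F:\mathbb R^{2\times2}\to\mathbb R$ is *strongly polyconvex* if

$$F(A)=\tfrac\nu2|A|^2+G(A,\det A)\qquad\text{with }\nu>0\text{ and }G\text{ convex}.\tag{1}$$

For a Lipschitz map $u:\overline Q\to\mathbb R^2$ and $\sigma\in L^\infty(Q;\mathbb R^{2\times2})$, the equation $\partial_tu=\operatorname{div}\sigma$ holds *weakly* if

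$$\int_\Omega u\cdot\varphi\,dx\,\Big|_{t=0}^{t=T}=\int_Q\big(u\cdot\partial_t\varphi-\sigma:D\varphi\big)\,dx\,dt\tag{2}$$

for all $\varphi\in C^1([0,T];C_c^\infty(\Omega;\mathbb R^2))$. The operators $D,\nabla,\Delta,\operatorname{div}$ act on $x$ only. For a ball $\mathcal B\subset Q$, write $\operatorname{osc}_{\mathcal B}f=\operatorname{ess\,sup}_{y,y'\in\mathcal B}|f(y)-f(y')|$.

**Theorem** (Yan [Y2]). *There are a smooth $F$ of the form (1) and $\delta>0$ with the following property. For every $\phi\in C^1_0(\Omega;\mathbb R^2)$ there is $\epsilon_0>0$ such that, for $|\epsilon|<\epsilon_0$, the problem*

$$\partial_tu=\operatorname{div}DF(Du)\ \text{ in }Q,\qquad u=0\ \text{ on }(\Omega\times\{0\})\cup(\partial\Omega\times(0,T))$$

*has infinitely many Lipschitz weak solutions with $u(\cdot,T)=\epsilon\phi$ and $\operatorname{osc}_{\mathcal B}Du\ge\delta$ for every ball $\mathcal B\subset Q$. In particular, $Du$ is nowhere continuous.*

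### Previous work

Müller and Šverák [MS] constructed Lipschitz, nowhere $C^1$ critical points of a strongly quasiconvex energy from a $T_4$-configuration. Székelyhidi [Sz] did the same for a strongly polyconvex energy, using a $T_5$-configuration. Müller, Rieger and Šverák [MRS] obtained parabolic examples with a small Hölder continuous forcing term.

The proof in [Y2] takes its integrand from [Y1], where MATLAB is used both to find a special $T_5$-configuration and to verify its nondegeneracy. It then runs an iteration that tracks five volume fractions. See also [Y3].

The simplest earlier approach known to me is that of Guo, Kim and Yan [GKY], which covers all dimensions at least two. They showed that localized plane waves allow one to use ordinary $T_N$-configurations. Their proof still requires a family of configurations satisfying an openness hypothesis (Condition $O_N$), a long nondegeneracy analysis to verify it, and a staged iteration.

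### What is new

The theorem is Yan's. The contribution here is the proof, which uses a different integrand and rests on four simplifications.

1. A centrally symmetric $T_6$-configuration reduces compatibility with polyconvexity to one small table. The integrand is then given by a formula (§§2–3).
2. Moving a fixed fraction of the way to the graph of $DF$, along rank-one lines with a fixed normal, is a homeomorphism. So the openness of the sets we need follows from ellipticity alone (Lemma 3).
3. No family of closed configurations is needed. It suffices that six moves starting from one point reach a neighbourhood of that point. For our integrand, this reduces to the fact that six vectors span $\mathbb R^4$ (Lemma 4).
4. One application of Baire's theorem gives existence, multiplicity and nowhere continuity, with no volume fractions (§5). In [Y2] it is remarked that this method does not seem to produce nowhere $C^1$ solutions.

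Several ingredients are borrowed. The $4\times2$ formulation and the freedom to alter the Hessian of $F$ at finitely many points come from [MS, Sz]. Building $F$ from finitely many strict inequalities follows [Sz]. Our waves are a variant of those in [GKY]. The Baire framework follows [DM, K], in the form with smooth subsolutions used in [DS]. No result of these works is assumed.

### Notation

Put $\xi^\perp=J\xi=(-\xi_2,\xi_1)$. For $A,B\in\mathbb R^{2\times2}$, let $[A,B]$ be the $4\times2$ matrix with upper block $A$ and lower block $BJ$. For $a,b,\xi\in\mathbb R^2$,

$$[A,B]\,\xi=(A\xi,\;B\xi^\perp),\qquad (a,b)\otimes\xi=[a\otimes\xi,\;b\otimes\xi^\perp].$$

The graph of $DF$ is the closed set

$$K=\{[A,DF(A)]:A\in\mathbb R^{2\times2}\}\subset\mathbb R^{4\times2}.$$

The gradient of $\det$ is the linear map $\operatorname{cof}\begin{pmatrix}a&b\\c&d\end{pmatrix}=\begin{pmatrix}d&-c\\-b&a\end{pmatrix}$. It satisfies $(\operatorname{cof}A)\xi^\perp=(A\xi)^\perp$.

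## 2. Six points

**Lemma 1.** *For $i\in\mathbb Z/6\mathbb Z$ there are unit vectors $n_i\in\mathbb R^2$, nonzero vectors $c_i\in\mathbb R^4$, matrices $P_i$ and $X_i=[A_i,B_i]$, and functions $\ell_i(A)=E_i:A+d_i\det A+k_i$ such that:*

* (a) *$P_{i+1}=P_i+2c_i\otimes n_i$ and $X_i=P_i+3c_i\otimes n_i$;*
* (b) *$D\ell_i(A_i)=B_i$, and $\ell_i(A_i)>\ell_j(A_i)$ for $j\ne i$;*
* (c) *the vectors $c_i$ span $\mathbb R^4$, and $P_1=0$.*

*Proof.* Let

$$C_1=(1,1,6,-3)\otimes(1,0),\quad C_2=(0,-1,-2,2)\otimes(1,1),\quad C_3=(1,-1,0,2)\otimes(0,1),$$

and $C_{i+3}=-C_i$. Write $C_i=c_i\otimes n_i$ with $|n_i|=1$. Start from $P_1=-C_1-C_2-C_3$ and define the other points by (a). Then $X_{i+3}=-X_i$ and

$$\begin{aligned}
X_1&=2C_1-C_2-C_3=\left[\begin{pmatrix}2&-1\\3&2\end{pmatrix},\begin{pmatrix}-2&14\\4&-8\end{pmatrix}\right],\\
X_2&=C_1+2C_2-C_3=\left[\begin{pmatrix}1&-1\\-1&-1\end{pmatrix},\begin{pmatrix}4&2\\-2&1\end{pmatrix}\right],\\
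X_3&=C_1+C_2+2C_3=\left[\begin{pmatrix}1&2\\0&-3\end{pmatrix},\begin{pmatrix}2&4\\-6&-1\end{pmatrix}\right].
\end{aligned}$$

Define

$$\begin{aligned}
\ell_1(A)&=\begin{pmatrix}8&-1\\9&2\end{pmatrix}:A-5\det A-10,\\
\ell_2(A)&=\begin{pmatrix}4&2\\-2&1\end{pmatrix}:A,\\
\ell_3(A)&=\begin{pmatrix}8&4\\-2&-3\end{pmatrix}:A+2\det A-12,
\end{aligned}$$

and $\ell_{i+3}(A)=\ell_i(-A)$. In each case $E_i=B_i-d_i\operatorname{cof}A_i$, which says that $D\ell_i(A_i)=B_i$. The determinants of $A_1,A_2,A_3$ are $7,-2,-3$, and the values $\ell_j(A_i)$ are

$$\begin{array}{c|rrrrrr}
&\ell_1&\ell_2&\ell_3&\ell_4&\ell_5&\ell_6\\\hline
A_1&\mathbf 3&2&2&-93&-2&2\\
A_2&-2&\mathbf 3&-7&2&-3&-25\\
A_3&5&5&\mathbf 7&5&-5&-43
\end{array}$$

This proves (b) for $i=1,2,3$. The other cases follow by symmetry.

To obtain (c), perturb $c_1,\dots,c_4$ slightly so that they form a basis. Since $n_5,n_6$ are independent, a small change of $c_5,c_6$ restores $\sum_i c_i\otimes n_i=0$. Keep $P_1,d_i,k_i$, recompute the points by (a), and reset $E_i=B_i-d_i\operatorname{cof}A_i$. The strict inequalities persist.

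Finally, write $P_1=[A_*,B_*]$. Subtract this matrix from all $P_i$ and $X_i$, and replace $\ell_i(A)$ by $\ell_i(A+A_*)-B_*:A$. This preserves (a), (b) and the form of $\ell_i$. ∎

## 3. The integrand

Fix a smooth convex $\psi:\mathbb R^2\to\mathbb R$ with $0\le\psi(p)\le|p|$ and $\psi(p)=\frac12|p|^2$ near $0$. For example, take $\psi(p)=\int_0^{|p|}\gamma(s)\,ds$, where $\gamma$ is smooth and nondecreasing, $\gamma\le1$, and $\gamma(s)=s$ near $0$.

For $\nu>0$, let $\eta_\nu$ be a smooth even probability density supported in $[-\nu,\nu]^6$. Define

$$\begin{aligned}
f_i(A)&=\ell_i(A)+\tfrac\nu2|A-A_i|^2+\nu^3\psi\big(\nu^{-2}(A-A_i)n_i\big),\\
F(A)&=\int_{\mathbb R^6}\max_i\big(f_i(A)+s_i\big)\,\eta_\nu(s)\,ds .
\end{aligned}\tag{3}$$

The function $F$ is smooth, being a mollified maximum composed with $(f_1,\dots,f_6)$. Each $f_i-\frac\nu2|A|^2$ is a convex function of $(A,\det A)$. Maxima and averages preserve convexity, so $F$ has the form (1).

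**Lemma 2.** *For small $\nu$ there are matrices $L_i\in\mathbb R^{4\times4}$, with $L_i\to0$ as $\nu\to0$, such that $K$ contains a relative neighbourhood of $X_i$ in the affine space*

$$\Pi_i=\{X:\ (X-X_i)n_i=L_i(X-X_i)n_i^\perp\}.$$

*Proof.* As $\nu\to0$, we have $f_j(A_i)\to\ell_j(A_i)$. So for small $\nu$, Lemma 1(b) gives $f_i>f_j+2\nu$ near $A_i$ for all $j\ne i$. Since $\eta_\nu$ is even, $F=f_i$ near $A_i$.

Write $H=A-A_i$, $p=Hn_i$ and $q=Hn_i^\perp$. For small $H$,

$$DF(A)=B_i+d_i\operatorname{cof}H+\nu H+\nu^{-1}p\otimes n_i.$$

Hence $Y=[A,DF(A)]-X_i$ satisfies

$$Yn_i=(p,\ d_ip^\perp+\nu q),\qquad Yn_i^\perp=(q,z),\quad\text{where } z=d_iq^\perp-(\nu+\nu^{-1})p.$$

Thus $p=(d_iq^\perp-z)/(\nu+\nu^{-1})$. It follows that $H\mapsto(q,z)$ is a linear isomorphism, and that $Yn_i$ is a linear function of $(q,z)$ with coefficients $O(\nu)$. This function is $L_i$. ∎

## 4. An open set

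An *arm from $P\in\mathbb R^{4\times2}$* is an open segment joining $P$ to a point $X\in K$ with $\operatorname{rank}(X-P)=1$. Let $\mathcal A(V)$ be the union of all arms from points of $V$, and let $\mathcal A^j$ denote the $j$-th iterate of $\mathcal A$.

**Lemma 3.** *If $V$ is bounded and open, then $\mathcal A(V)$ is bounded, open and disjoint from $K$.*

*Proof.* Let $Z=[A,B]$ and $|n|=1$. The matrix $Z+(a,b)\otimes n$ lies in $K$ exactly when

$$DF(A+a\otimes n)\,n=Bn,\qquad b=\big(DF(A+a\otimes n)-B\big)n^\perp .$$

The first equation says that $a$ is a critical point of $a\mapsto F(A+a\otimes n)-a\cdot Bn$. By (1), this function has Hessian at least $\nu I$, because $\det(A+a\otimes n)$ is affine in $a$. So $Z+\mathbb R^4\otimes n$ meets $K$ in exactly one point $\pi_n(Z)$. By the implicit function theorem, this point depends continuously on $(n,Z)$.

For $\lambda>0$ put

$$S_{n,\lambda}(Z)=\pi_n(Z)+\lambda\big(Z-\pi_n(Z)\big).$$

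Since $\pi_n\circ S_{n,\lambda}=\pi_n$, the map $S_{n,\lambda}$ is a homeomorphism of $\mathbb R^{4\times2}$ with inverse $S_{n,1/\lambda}$. It fixes $K$ pointwise. Therefore

$$\mathcal A(V)=\bigcup_{|n|=1,\ 0<\lambda<1}S_{n,\lambda}(V\setminus K)$$

is open and disjoint from $K$. It is bounded because $\pi_n(Z)$ is bounded for $|n|=1$ and $Z\in\overline V$. ∎

**Lemma 4.** *For small $\nu$, the set $\mathcal A^6(\{0\})$ contains a neighbourhood of $0$.*

*Proof.* Given $Z\in\mathbb R^{4\times2}$ and a small $\theta\in\mathbb R$, put

$$v=(I-\theta L_i)^{-1}\big((X_i-Z)n_i-L_i(X_i-Z)n_i^\perp\big),\qquad X=Z+v\otimes(n_i+\theta n_i^\perp).$$

This choice of $v$ is exactly the condition $X\in\Pi_i$. Define the *$i$-th move* with parameters $(s,\theta)$ by

$$Z\longmapsto Z+s(X-Z).$$

For $Z=P_i$ and $(s,\theta)=(\frac23,0)$, we get $v=3c_i$ and $X=X_i$, and the move ends at $P_{i+1}$. This holds whatever $L_i$ is.

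Start at $P_1=0$ and make the six moves in order, with parameters $(s_i,\theta_i)$. The endpoint is a smooth function $\Phi$ of these twelve parameters. At the base point, where every $(s_i,\theta_i)=(\frac23,0)$, we have $\Phi=0$. We claim that the differential of $\Phi$ there is onto when $\nu$ is small.

This differential depends on $\nu$ only through $L_1,\dots,L_6$, and it depends on them continuously. So it suffices to check the case in which all $L_i=0$. Then $v=(X_i-Z)n_i$, and the differential of the $i$-th move is

$$(\dot Z,\dot s,\dot\theta)\longmapsto \dot Z\big(I-\tfrac23n_i\otimes n_i\big)+c_i\otimes\big(3\dot s\,n_i+2\dot\theta\,n_i^\perp\big).$$

Varying $(s_i,\theta_i)$ thus produces the whole plane $c_i\otimes\mathbb R^2$. The later moves multiply on the right by invertible $2\times2$ matrices, and so map this plane onto itself. By Lemma 1(c), the six planes span $\mathbb R^{4\times2}$. This proves the claim.

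Fix such a $\nu$. For parameters close enough to the base point, each of the six points $X$ lies in $K$ by Lemma 2. Also $v\ne0$ and $0<s_i<1$. So each move ends on an arm from its starting point, and $\Phi$ takes values in $\mathcal A^6(\{0\})$. Since its differential is onto, these values cover a neighbourhood of $0$. ∎

From now on $\nu$, and hence $F$, is fixed.

**Lemma 5.** *There are a bounded open set $U\ni0$, disjoint from $K$, and $r>0$ with the following properties. Put $\omega(Z)=\frac14\min\{r,\operatorname{dist}(Z,K)\}$. Then for every $Z\in U$:*

* (i) *$Z$ lies on an open segment in $U$ with rank-one direction and length at least $r$;*
* (ii) *there is a rank-one matrix $W$ with $|W|>\omega(Z)$ and $Z+sW\in U$ for $|s|\le1$.*

*Proof.* By Lemma 4, there is an open ball $V\ni0$ with $\overline V\subset\mathcal A^6(V)$. By Lemma 3, every $\mathcal A^j(V)$ is bounded and open.

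The set $\mathcal A^{j+1}(V)$ is the union of the open sets $\mathcal A(\mathcal B)$ over all open balls $\mathcal B\Subset\mathcal A^j(V)$. Any compact subset is covered by finitely many of them. Starting with $O_6=V$, we can therefore choose, for $j=5,\dots,1$, open sets

$$O_j\Subset\mathcal A^j(V)\quad\text{with}\quad\overline{O_{j+1}}\subset\mathcal A(O_j).$$

Also $\overline{O_1}\subset\mathcal A(V)=\mathcal A(O_6)$. Thus $O=O_1\cup\dots\cup O_6$ satisfies $\overline O\subset\mathcal A(O)$. Put

$$U=\mathcal A(O),\qquad r=\operatorname{dist}(\overline O,\ \mathbb R^{4\times2}\setminus U)>0.$$

Then $0\in U$, and $U$ is bounded, open and disjoint from $K$ by Lemma 3.

Every $Z\in U$ lies on an arm from some $P\in O$ to some $X\in K$. This arm is contained in $U$, and $|X-P|\ge r$ because $X\notin U$. This proves (i).

For (ii), take $W$ parallel to $X-P$ with $|W|=\frac13\min\{r,\operatorname{dist}(Z,K)\}$. If $|Z-P|>r/2$, the points $Z+sW$ with $|s|\le1$ stay on the arm. Otherwise they are at distance less than $r$ from $P$. In both cases they lie in $U$. ∎

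## 5. The solutions

We prove the following more general statement, the counterpart of [Y2, Theorem 5.1].

**Proposition 6.** *There is $\delta>0$ with the following property. Let $\bar u$ be Lipschitz, let $(\bar u,\bar\sigma)$ satisfy (2), and suppose that $\bar Z=[D\bar u,\bar\sigma]$ is continuous on $Q$ with values in $U$. Then for each $\rho>0$ there are infinitely many Lipschitz weak solutions of $\partial_tu=\operatorname{div}DF(Du)$ with*

$$u=\bar u\ \text{ on }\partial Q,\qquad\|u-\bar u\|_\infty+\|\partial_tu-\partial_t\bar u\|_\infty\le\rho,\tag{4}$$

*and $\operatorname{osc}_{\mathcal B}Du\ge\delta$ for every ball $\mathcal B\subset Q$.*

*Proof.* Let $\mathcal X_0$ be the set of fields $Z=\bar Z+[Dw,\tau]$, where $w$ and $\tau$ are smooth and compactly supported in $Q$, and

$$\partial_tw=\operatorname{div}\tau,\qquad\|w\|_\infty+\|\partial_tw\|_\infty<\rho,\qquad Z(Q)\subset U.$$

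It contains $\bar Z$. Let $\mathcal X$ be its closure in the weak topology of $L^2(Q)$. Since $U$ is bounded, $\mathcal X$ is compact and metrizable in this topology. Its elements satisfy $|Z|\le R$ a.e., where $R=\sup_{Y\in U}|Y|$.

The maps $w$, extended by zero, are uniformly Lipschitz on $\mathbb R^3$. By the Arzelà–Ascoli theorem and the linearity of (2), every $Z\in\mathcal X$ has the form $[Du,\sigma]$, where $u$ is Lipschitz and (2) and (4) hold.

**Step 1: waves.** Let $Z\in\mathcal X_0$, $\chi\in C_c^\infty(Q)$, and $W=(a,b)\otimes\xi$ with $|\xi|=1$. Let $h:\mathbb R\to\mathbb R$ be smooth and periodic with mean zero. Suppose that

$$Z(y)+\chi(y)h(s)W\in U\qquad\text{for all }y\in Q,\ s\in\mathbb R.\tag{5}$$

We claim that for large $k$ there are $Z_k\in\mathcal X_0$ with

$$Z_k=Z+\chi\,h(k\xi\cdot x)\,W+O(1/k)\quad\text{uniformly in }Q.\tag{6}$$

In particular, $Z_k\rightharpoonup Z$.

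Choose a periodic $\tilde h$ with $\tilde h'''=h$. Put $g_k=k^{-3}\chi(x,t)\,\tilde h(k\xi\cdot x)$ and

$$w_k=(\Delta g_k)\,a,\qquad\tau_k=a\otimes\nabla\partial_tg_k+b\otimes(\nabla\Delta g_k)^\perp .\tag{7}$$

Then $\partial_tw_k=\operatorname{div}\tau_k$. The quantities $w_k$, $\partial_tw_k$ and $\nabla\partial_tg_k$ are $O(1/k)$, while

$$\nabla\Delta g_k=\chi\,h(k\xi\cdot x)\,\xi+O(1/k).$$

So $Z_k=Z+[Dw_k,\tau_k]$ satisfies (6), and $Z_k=Z$ outside $\operatorname{supp}\chi$. The points in (5) with $y\in\operatorname{supp}\chi$ form a compact subset of $U$. Hence $Z_k\in\mathcal X_0$ for large $k$. In the same way, we may add finitely many waves with disjoint supports.

**Step 2: a residual set of $Z\in\mathcal X$ takes values in $K$ a.e.** Let $Z\in\mathcal X_0$. By continuity, the matrix $W$ given by Lemma 5(ii) for $Z(y)$ also works at all points near $y$.

Take a compact subset of $Q$ that carries more than half of $\int_Q\omega(Z)^2$, and cover it by the cubes of a sufficiently fine grid. This gives finitely many disjoint open cubes $Q_j\subset Q$, on each of which a single matrix $W_j$ works. Choose $\chi_j\in C_c^\infty(Q_j;[0,1])$ with

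$$\sum_j\int_Q\chi_j^2\,\omega(Z)^2\ge\frac12\int_Q\omega(Z)^2.$$

Step 1 with $h=\cos$ gives $Z_k\in\mathcal X_0$ with $Z_k\rightharpoonup Z$ and

$$\lim_{k\to\infty}\|Z_k-Z\|_2^2=\frac12\sum_j|W_j|^2\int_Q\chi_j^2\ \ge\ \frac14\|\omega(Z)\|_2^2.\tag{8}$$

The $L^2$ norm is lower semicontinuous on $\mathcal X$, so its points of continuity form a residual set. Let $Z^*$ be such a point. Any sequence in $\mathcal X$ converging weakly to $Z^*$ then converges strongly. So for each $\eta>0$, there is an open neighbourhood $\mathcal N$ of $Z^*$ in $\mathcal X$ on which $\|Z-Z^*\|_2\le\eta$.

Take $Z\in\mathcal N\cap\mathcal X_0$. The fields $Z_k$ eventually lie in $\mathcal N$, so (8) gives $\|\omega(Z)\|_2\le4\eta$. Since $\omega$ is 1-Lipschitz, $\|\omega(Z^*)\|_2\le5\eta$. As $\eta$ is arbitrary, $Z^*\in K$ a.e.

**Step 3: a residual set of $Z\in\mathcal X$ oscillates in every ball.** For an open ball $\mathcal B\subset Q$ with centre $y_0$, let

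$$\mathcal C_{\mathcal B}=\{Z\in\mathcal X:\operatorname{osc}_{\mathcal B}Z\le r/2\}.$$

The oscillation bound defines a convex, strongly closed subset of $L^2$. Hence $\mathcal C_{\mathcal B}$ is closed in $\mathcal X$.

Let $Z\in\mathcal X_0$. Lemma 5(i) gives a rank-one $W$ with $|W|=1$, and numbers $\alpha<0<\beta$ with $\beta-\alpha>r/2$, such that $Z(y_0)+sW\in U$ for $\alpha\le s\le\beta$. The same holds at all points of a neighbourhood of $y_0$. Apply Step 1 with $\chi$ supported in this neighbourhood, $0\le\chi\le1$ and $\chi(y_0)=1$, and with a mean-zero profile $h$ whose minimum is $\alpha$ and whose maximum is $\beta$.

The function $h(k\xi\cdot x)$ takes both values within distance $O(1/k)$ of $y_0$. Since $Z$ and $Z_k$ are continuous, (6) gives

$$\liminf_{k\to\infty}\operatorname{osc}_{\mathcal B}Z_k\ge\beta-\alpha>r/2.$$

Thus every $Z\in\mathcal X_0$ is a limit of points outside $\mathcal C_{\mathcal B}$, so $\mathcal C_{\mathcal B}$ is nowhere dense. Now use the countably many balls with rational centre and radius. Every ball contains one of them, so a residual set of $Z$ satisfies $\operatorname{osc}_{\mathcal B}Z>r/2$ for all balls $\mathcal B\subset Q$.

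**Step 4: conclusion.** By Baire's theorem, the fields with the properties in both Steps 2 and 3 form a dense set $\mathcal G\subset\mathcal X$. If $\mathcal G$ were finite, it would equal $\mathcal X$. But $\bar Z\notin\mathcal G$, so $\mathcal G$ is infinite.

Each element of $\mathcal G$ is $[Du,DF(Du)]$ for a Lipschitz weak solution $u$ satisfying (4), and distinct elements give distinct solutions. Let $\Lambda$ be a Lipschitz constant of $A\mapsto[A,DF(A)]$ on $\{|A|\le R\}$. Then $\operatorname{osc}_{\mathcal B}Du\ge\delta:=r/(2\Lambda)$ for every ball $\mathcal B\subset Q$. ∎

**Proof of the Theorem.** Extend $\phi$ by zero and put

$$\bar u(x,t)=\frac{\epsilon t}{T}\,\phi(x),\qquad\bar\sigma(x,t)=\frac\epsilon T\Big(\int_{-\infty}^{x_1}\phi(s,x_2)\,ds\Big)\otimes(1,0).$$

Then $\bar u$ is Lipschitz and $\partial_t\bar u=\operatorname{div}\bar\sigma$. The field $[D\bar u,\bar\sigma]$ is continuous on $Q$ and uniformly $O(|\epsilon|)$. Since $U$ is a neighbourhood of $0$, Proposition 6 applies for all small $|\epsilon|$. The condition $u=\bar u$ on $\partial Q$ gives the required initial, lateral and final values. ∎

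## 6. Higher dimensions

The same planar construction gives the result with zero data in all dimensions. This case was obtained in [GKY], together with growth bounds on the higher derivatives of the integrand, which we do not claim.

**Corollary 7.** *Let $M,N\ge2$. There is a smooth strongly polyconvex function on $\mathbb R^{M\times N}$ whose gradient flow, on any bounded domain $\Omega\subset\mathbb R^N$, has infinitely many Lipschitz weak solutions that vanish on $\partial(\Omega\times(0,T))$ and have nowhere continuous gradient.*

*Proof.* Apply $F$ to the upper left $2\times2$ block, and add $\frac\nu2$ times the sum of the squares of the other entries. Set all but the first two components of the solution equal to zero. With $x=(x',x'')\in\mathbb R^2\times\mathbb R^{N-2}$, the system becomes

$$(\partial_t-\nu\Delta_{x''})u=\operatorname{div}_{x'}DF(D_{x'}u).$$

Repeat the proof of Proposition 6 with $\bar u=0$ and $\bar\sigma=0$, letting $D,\nabla,\Delta,\operatorname{div}$ act on $x'$ and using the phase $k\xi\cdot x'$. In the definition of $\mathcal X_0$, require

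$$(\partial_t-\nu\Delta_{x''})w=\operatorname{div}_{x'}\tau,\qquad\|w\|_\infty+\|\partial_tw\|_\infty+\|D_{x''}w\|_\infty<\rho.$$

In (7), replace $\partial_t$ by $\partial_t-\nu\Delta_{x''}$. Derivatives in $x''$, like those in $t$, fall only on $\chi$, so Step 1 still holds. Limits satisfy the weak formulation with flux $(\sigma,\nu D_{x''}u)$. Steps 2–4 are unchanged. ∎
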